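\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof that the multi-phase Muskat problem\\ has no squirt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\'ordoba and Gancedo proved that three stably layered fluids in a porous medium evolve uniquely for a short time, and that no squirt singularity forms while the interfaces stay in $C^{1,\gamma}$. We give short, self-contained proofs of both results. The velocity is bounded by reflecting a fluid region through a point, and well-posedness is derived from one identity for the linearized equation.
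\end{abstract}

\section{Introduction}

We study three immiscible fluids of equal viscosity that fill a porous medium, with no surface tension. Points of $\R^3$ are written $X=(x,x_3)$, and $\grad$ is the gradient in $x\in\R^2$. In suitable units the density, velocity and pressure satisfy
\begin{equation}\label{ipm}
\rho_t+u\cdot\grad_X\rho=0,\qquad \grad_X\cdot u=0,\qquad u=-\grad_Xp-(0,0,\rho).
\end{equation}
The density equals $\rho^1$ above a graph $x_3=f(x,t)$, $\rho^3$ below a graph $x_3=g(x,t)$, and $\rho^2$ in between. The graphs move with the normal velocity of the fluid, which gives the contour system \eqref{contour} below. Fix $C_\infty>0$. By a \emph{solution} on a time interval $I$ we mean a pair that satisfies this system, with
$$
(f-C_\infty,g)\in C(I;H^4(\R^2))\cap C^1(I;H^3(\R^2)),\qquad \inf_x\,(f-g)(x,t)>0\quad(t\in I).
$$

A \emph{squirt singularity} occurs at time $T$ if $f-g\to0$ at every point of some disc as $t\to T^-$, so that all the middle fluid over the disc is expelled. C\'ordoba and Gancedo \cite{CG} constructed local solutions in the stable case $\rho^1<\rho^2<\rho^3$, and they excluded this collapse by means of a logarithmic bound for the velocity. Their conclusion can be stated as follows.

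\begin{thm}\label{squirt}
Let $(f,g)$ be a solution on $[0,T)$, $T<\infty$, and suppose that for some $0<\gamma<1$
$$
\int_0^T\ln\big(1+\|f\|_{C^{1,\gamma}}+\|g\|_{C^{1,\gamma}}\big)\,dt<\infty .
$$
Then $\liminf_{t\to T^-}\int_{\mathbb D}(f-g)\,dx>0$ for every disc $\mathbb D$, and there is no squirt singularity at time $T$.
\end{thm}

The reduction to a velocity bound is the moving tube argument of C\'ordoba, Fefferman and de la Llave \cite{CF,CFL}, which is also the one used in \cite{CG}. We recall it now.

\medskip
Proof: By Lemma \ref{vel} below, $\|u\|_{L^\infty}\le U(t)$ with $U$ continuous and integrable on $[0,T)$. By \eqref{flux}, the thickness $h=f-g$ satisfies $h_t+\grad\cdot q=0$ with $|q|\le Uh$. Let $\mathbb D=\{|x-x_0|<a\}$ and put
$$
a(t)=a-\int_t^TU\,d\tau,\qquad \psi(x,t)=\big(a(t)-|x-x_0|\big)_+ .
$$
Choose $t_0<T$ with $a(t_0)>0$. Since $\psi_t=U|\grad\psi|$,
$$
\frac d{dt}\int h\psi\,dx=\int(h\psi_t+q\cdot\grad\psi)\,dx\ge0 .
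$$
Hence $a\int_{\mathbb D}h(x,t)\,dx\ge\int (h\psi)(x,t_0)\,dx>0$ for $t_0\le t<T$.

At a maximum point of $|f-C_\infty|$ we have $\grad f=0$, so $|f_t|\le U$ there by \eqref{normal}. Thus $\frac d{dt}\|f-C_\infty\|_{L^\infty}\le U$ almost everywhere, and likewise for $\|g\|_{L^\infty}$. So $h$ is bounded, and by dominated convergence it cannot tend to zero pointwise on $\mathbb D$.\fin

The difficulty therefore lies in bounding $u$, which is a singular integral of the discontinuous function $\rho$. This is possible because the kernel is even, a cancellation that Bertozzi and Constantin \cite{BC} exploited for vortex patches. The proofs in \cite{BC,CG}, and the variants in \cite{MOV,V}, use that such a kernel has mean zero on hemispheres. One distinguishes cases according to the distance to the boundary, selects a nearest boundary point, and estimates the set of directions in which the domain differs from its tangent half-space. For unbounded interfaces, \cite{CG} also needs an integration by parts in the far field for each component of $u$.

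We compare the domain with the reflection of its complement through the point where $u$ is evaluated. The two sets differ on each vertical line by one segment, whose length is controlled by a second difference of the graph. One radial integral then covers all points, scales and components, and none of the steps just listed is needed. The norms $\|\grad f\|_{L^2}$ and $\|\grad g\|_{L^2}$ also drop out of the estimate. Symmetrization itself is a familiar device: it is routine for nonlocal elliptic operators \cite{CS}, and opposite directions are paired in \cite{MOV} to treat a ball.

We also reprove the existence theorem of \cite{CG}. There the energy is estimated term by term, and the top order term and uniqueness are referred to \cite{CG07}. Here the identity \eqref{identity} handles the $L^2$ estimate, the top order term, the coupling of the interfaces and uniqueness. All remaining terms fall under one product inequality. Related structure is known for one interface: the divergence form of the equation is used in \cite{CCGS}, and the slope is treated as the solution of a nonlocal diffusion equation with an explicit kernel in \cite{CGSV,Cam}.

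Later work on several phases has mostly concerned two dimensions. Bierler and Matioc \cite{BM} obtain well-posedness at lower regularity through analytic semigroups, and exclude squirts by the strategy of \cite{CFL,CG}. Gancedo and Strain \cite{GS} exclude even pointwise contact of two curves by a short argument. It requires control of second derivatives, so it does not give Theorem \ref{squirt}. Thin layers are studied in \cite{CZou} and large time decay in \cite{W}.

Section 2 derives the formulas for the velocity and the interfaces. Section 3 proves well-posedness, and Section 4 proves the velocity bound. The proof of Theorem \ref{squirt} does not use Section 3.

\section{The velocity and the equations of the interfaces}

Write $F=(f_1,f_2)=(f,g)$, $(z_1,z_2)=(C_\infty,0)$ and $\sigma_j=(\rho^{j+1}-\rho^j)/4\pi$. Flat layers are in hydrostatic balance, so the flow is driven by the deviation $4\pi\theta$ of $\rho$ from the flat state, where
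$$
\theta=\sum_{j}\sigma_j\big(\chi_{\{x_3<f_j(x)\}}-\chi_{\{x_3<z_j\}}\big).
$$
This function is supported in a horizontal slab. Eliminating the pressure from \eqref{ipm} gives
$$
u=(\partial_{x_3}\Gamma,-\grad\cdot\Gamma)*\theta,\qquad \Gamma(x,x_3)=\frac{x}{(|x|^2+x_3^2)^{3/2}},
$$
with derivatives in the sense of distributions. Explicitly, for almost every $X$,
\begin{equation}\label{volume}
u(X)=PV\!\int_{\R^3}K(Y)\,\theta(X+Y)\,dY-\frac{8\pi}3(0,0,\theta(X)),\qquad
K(Y)=\frac{(-3y_3y,\ |y|^2-2y_3^2)}{|Y|^5}.
\end{equation}
The kernel $K$ is even, has mean zero on spheres centered at the origin, and satisfies $|K(Y)|\le2|Y|^{-3}$.

We may also put the derivatives on $\theta$. The boundary terms on a large cylinder $|y|=\lambda$ are $O(1/\lambda)$, and the planes $x_3=z_j$ contribute nothing because $\Gamma$ is odd in its first variable. Away from the interfaces this gives
$$
u(X)=-\sum_j\sigma_j\,PV\!\int_{\R^2}\big(\Gamma,\ \Gamma\cdot\grad f_j(x-y)\big)\,dy,\qquad \Gamma=\Gamma(y,x_3-f_j(x-y)).
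$$
The principal values exist at infinity, since $|\Gamma(y,s)-\Gamma(y,0)|\le C|s||y|^{-3}$ and $\Gamma(y,0)$ is odd and square integrable on $|y|>1$.

For a pair $w=(w_1,w_2)$ let $D_{ij}w=w_i(x)-w_j(x-y)$. The last formula shows that, for small $\eta\ne0$,
\begin{equation}\label{normal}
u(x,f_i(x)+\eta)\cdot(-\grad f_i(x),1)=\sum_j\sigma_j\,PV\!\int_{\R^2}\Gamma(y,D_{ij}F+\eta)\cdot\grad D_{ij}F\,dy .
\end{equation}
Near $y=0$ the integrands are $O(1/|y|)$ uniformly in $\eta$, so \eqref{normal} converges boundedly as $\eta\to0$. Equating the limit with $\partial_tf_i$ gives the contour system of \cite{CG}:
\begin{equation}\label{contour}
\partial_tf_i=\sum_j\sigma_j\,PV\!\int_{\R^2}\Gamma(y,D_{ij}F)\cdot\grad D_{ij}F\,dy,\qquad i=1,2.
\end{equation}

Finally, integrate $\grad_X\cdot u=0$ over $g+\eta<x_3<f-\eta$ and let $\eta\to0^+$. At each time $u$ is bounded by Lemma \ref{vel}, whose proof uses only \eqref{volume}. We obtain, in distributions in $x$,
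\begin{equation}\label{flux}
(f-g)_t+\grad\cdot q=0,\qquad q=\int_g^f(u_1,u_2)\,dx_3 .
\end{equation}

\section{Existence and uniqueness for $\rho^1<\rho^2<\rho^3$}

We take $v=(f-C_\infty,g)$ as the unknown and write \eqref{contour} as $v_t=N(v)$.

\begin{thm}\label{lwp}
Let $\rho^1<\rho^2<\rho^3$, let $k\ge4$ be an integer, and let $v_0=(f_0-C_\infty,g_0)\in H^k$ with $\inf(f_0-g_0)>0$. For some $T>0$ there is a unique solution on $[0,T]$ with $v(0)=v_0$. It satisfies
$$
v\in C([0,T];H^k)\cap C^1([0,T];H^{k-1}),\qquad v\in C^1((0,T];H^m)\quad\text{for every }m.
$$
\end{thm}

The separation hypothesis of \cite{CG} is that $(|y|^2+(f_0(x)-g_0(x-y))^2)^{-1/2}$ is bounded, with $f_0>g_0$. It implies ours on taking $y=0$. The conclusion is printed there as $v\in C^1([0,T];H^k)$. This needs a correction at the single time $t=0$, as we show after the proof.

\medskip
Proof: Since $\sigma_j>0$, we may use the inner products
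$$
\langle v,w\rangle=\sum_i\sigma_i\int v_iw_i\,dx,\qquad
\langle v,w\rangle_m=\sum_{|\alpha|\le m}\langle\partial^\alpha v,\partial^\alpha w\rangle .
$$
We write $\|\cdot\|_\tau$ for the $H^\tau$ norm, defined by these products when $\tau$ is an integer. For $B\ge1/C_\infty$ the set
$$
\cB=\{v:\ \|v\|_4\le B,\ \ f-g\ge1/B\}
$$
is convex, contains $0$ and is bounded in $C^2$. The constants $C,c>0$ below depend only on $B$, $C_\infty$, the densities and the number of derivatives taken.

For given $i,j$ we abbreviate
$$
D=D_{ij},\quad s=DF,\quad R=(|y|^2+s^2)^{1/2},\quad
r=\begin{cases}|y|,&i=j,\\ 1+|y|,&i\ne j,\end{cases}\quad \bar r=\min(1,r).
$$
For $v\in\cB$ we have $cr\le R\le Cr$. When $i\ne j$ the lower bound follows from $1/B\le|f_i(x)-f_j(x)|\le|s|+C|y|$. The homogeneity of $\Gamma$, the $C^2$ bound and Plancherel's theorem give, respectively,
\begin{equation}\label{basic}
|\partial_s^n\Gamma(y,s)|\le Cr^{-n-2},\qquad |\grad s|\le C\bar r,\qquad
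\|Dw\|_{L^2_x}\le C\bar r^{\,\tau}\|w\|_\tau\quad(0\le\tau\le1).
\end{equation}
Note that $\bar r^{\,b}r^{-3}$ is integrable in $y\in\R^2$ for every $b>1$.

\medskip
\emph{Step 1: the linearized operator.} Let $N^\eps$ be $N$ with the integrals restricted to $\eps<|y|<1/\eps$. Its derivative at $v$ in the direction $w$ is a divergence:
$$
(L_v^\eps w)_i=\sum_j\sigma_j\int_{\eps<|y|<1/\eps}\grad\cdot\big(\Gamma(y,s)\,Dw\big)\,dy .
$$
We claim that, for $w\in H^1$, $L^\eps_vw$ converges in $L^2$ to a limit $L_vw$, uniformly in $v\in\cB$, and that
\begin{equation}\label{linear}
\|L_v^\eps w\|_0\le C\|w\|_1,\qquad \langle L_vw,w\rangle\le C\|w\|_0^2-c\|w\|_{1/2}^2 .
\end{equation}

The integrand is $(\partial_s\Gamma\cdot\grad s)Dw+\Gamma\cdot D\grad w$. By \eqref{basic}, the first term has $L^2_x$ norm at most $C\bar r^2r^{-3}\|w\|_1$. In the second term we replace $\Gamma(y,s)$ by $\Gamma(y,0)$ for $|y|>1$. For $|y|<1$ we replace it by $\Gamma(y,\grad f_i(x)\cdot y)$ if $i=j$, and by $0$ if $i\neq j$. By the mean value theorem the error in the kernel is at most $C\bar r^2r^{-3}$. All these contributions converge absolutely.

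To the rest we apply the method of rotations \cite{CZ}. In polar coordinates $y=\lambda\omega$, the new kernel has the form $\lambda^{-2}\Theta(x,\omega)$ on each of the two regions, with $\Theta$ odd in $\omega$ and $|\Theta|\le1$. The term $\grad w_i(x)$ therefore drops out, leaving
$$
-\frac12\int_{S^1}\Theta(x,\omega)\cdot\Big(\int_{|\lambda|\in\Lambda}\grad w_j(x-\lambda\omega)\,\frac{d\lambda}\lambda\Big)d\omega,
\qquad \Lambda=(\eps,1)\ \text{ or }\ (1,1/\eps).
$$
The inner integral does not involve $v$. Its Fourier multiplier is a constant times $\int_\Lambda\sin(\lambda\,\omega\cdot\xi)\,d\lambda/\lambda$, which is uniformly bounded and converges as $\eps\to0$. This proves the convergence and the first inequality in \eqref{linear}.

For the second, integrate by parts and then use $x$ and $x'=x-y$ as variables:
$$
\langle L_v^\eps w,w\rangle=-\frac12\sum_{i,j}\sigma_i\sigma_j\!\!\iint\limits_{\eps<|x-x'|<1/\eps}\!\!\Gamma\big(x-x',f_i(x)-f_j(x')\big)\cdot\grad_x\big(w_i(x)-w_j(x')\big)^2dx\,dx' .
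$$
Integrate by parts in $x$ once more. By \eqref{basic}, the boundary terms at $|y|=\eps$ and $|y|=1/\eps$ are at most $C|y|r^{-2}\bar r^2\|w\|_1^2=O(\eps)$. Computing the divergence of the kernel, we find
\begin{equation}\label{identity}
\langle L_vw,w\rangle=-\frac12\sum_{i,j}\sigma_i\sigma_j\iint\Big(\frac1{R^3}-\frac{3s\,(s-y\cdot\grad f_i(x))}{R^5}\Big)(D_{ij}w)^2\,dx\,dy .
\end{equation}
The kernel in parentheses is always $O(r^{-3})$. For $i=j$ we have $|s-y\cdot\grad f_i|\le C|y|^2$, so the kernel is at least $c|y|^{-3}$ for $|y|\le c$. The remaining values of $y$, and the terms $i\ne j$, contribute $O(\|w\|_0^2)$. Since $\iint|y|^{-3}(D_{ii}w)^2dx\,dy$ is a constant times $\|w_i\|^2_{\dot H^{1/2}}$, the claim follows.

\medskip
\emph{Step 2: the nonlinear estimates.} For $v,\tilde v\in\cB$ and $w=v-\tilde v$ we have $N^\eps(v)-N^\eps(\tilde v)=\int_0^1L^\eps_{\tilde v+\tau w}w\,d\tau$, and $N^\eps(0)=0$. Hence $N^\eps(v)\to N(v)$ in $L^2$, and
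\begin{equation}\label{diff}
\|N(v)-N(\tilde v)\|_0\le C\|w\|_1,\qquad \langle N(v)-N(\tilde v),w\rangle\le C\|w\|_0^2-c\|w\|^2_{1/2}.
\end{equation}

Now let $v\in\cB\cap H^{m+1}$ and $1\le|\alpha|\le m$. By the chain rule, the integrand of $\partial^\alpha N^\eps(v)-L_v^\eps\partial^\alpha v$ is a linear combination of components of the products
$$
P=\partial_s^{n-1}\Gamma(y,s)\prod_{l=1}^n\partial^{\beta_l}\grad s,\qquad n\ge2,\quad \sum_l|\beta_l|=|\alpha|+1-n\le m-1 .
$$
We use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{T}: for a vector-valued $\phi\in L^\infty\cap H^\kappa$,
$$
\Big\|\prod_{l=1}^n\partial^{\beta_l}\phi\Big\|_{L^2}\le C\|\phi\|_{L^\infty}^{n-1}\|\phi\|_{H^\kappa},\qquad \kappa=\sum_l|\beta_l| .
$$
With $\phi=\grad s=D\grad v$ and \eqref{basic}, it gives
$$
\|P\|_{L^2_x}\le Cr^{-n-1}\,\bar r^{\,n-1}\,\bar r^{1/2}\|v\|_{m+1/2}\le C\bar r^{3/2}r^{-3}\|v\|_{m+1/2}.
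$$
This is integrable in $y$, so $\|\partial^\alpha N(v)-L_v\partial^\alpha v\|_0\le C\|v\|_{m+1/2}$. We apply \eqref{linear} to $\partial^\alpha v$, and \eqref{diff} with $\tilde v=0$ for $\alpha=0$. Summing over $\alpha$ and using Young's inequality yields
\begin{equation}\label{energy}
\|N(v)\|_m\le C\|v\|_{m+1},\qquad \langle N(v),v\rangle_m\le C\|v\|_m^2-c\|v\|_{m+1/2}^2 .
\end{equation}

Because the operators $L_v^\eps$ are uniformly bounded, their convergence is also uniform for $w$ in compact subsets of $H^1$. So the same decomposition shows that $N^\eps\to N$ in $H^m$, uniformly on subsets of $\cB$ that are compact in $H^{m+1}$. For $m\ge3$ each $N^\eps$ is continuous from $H^{m+1}$ to $H^m$, since its kernel is smooth and $H^m$ is an algebra. Therefore $N:\cB\cap H^{m+1}\to H^m$ is continuous.

\medskip
\emph{Step 3: construction of the solution.} We follow the usual regularization scheme, as in \cite[Chapter 3]{MB}. Choose $B$ with $\|v_0\|_4\le B/2$ and $f_0-g_0\ge3/B$. Let $J_\mu$ be the orthogonal projection onto frequencies $|\xi|\le\mu$, with $\mu$ so large that the interfaces given by $J_\mu v_0$ satisfy $f-g\ge2/B$. By \eqref{diff} and Picard's theorem, the problem
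$$
\partial_tv^\mu=J_\mu N(v^\mu),\qquad v^\mu(0)=J_\mu v_0
$$
has a solution in $J_\mu L^2$ until it reaches the boundary of $\cB$. Up to that time \eqref{energy} gives, for every $m\geq1$,
\begin{equation}\label{ode}
\frac d{dt}\|v^\mu\|_m^2\le C\|v^\mu\|_m^2-c\|v^\mu\|_{m+1/2}^2,\qquad \|\partial_tv^\mu\|_{L^\infty}\le C\|N(v^\mu)\|_2\le C .
\end{equation}
Thus $v^\mu$ stays in $\cB$ on an interval $[0,T]$ independent of $\mu$, and $\|v^\mu(t)\|_k\le e^{Ct}\|v_0\|_k$. Since $\|(1-J_\mu)N(v^\mu)\|_0\le C/\mu$, we get from \eqref{diff}
$$
\frac d{dt}\|v^\mu-v^\nu\|_0^2\le C\|v^\mu-v^\nu\|_0^2+C/\mu\qquad(\nu\ge\mu).
$$
So $v^\mu$ converges in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^3)$. The limit $v$ takes values in $\cB$ and obeys the same $H^k$ bound. By \eqref{diff} it solves $v_t=N(v)$ with $v(0)=v_0$.

On $\cB$, interpolation with $L^2$ gives $\|v^\mu\|_{m+1/2}\ge c\|v^\mu\|_m^{1+1/(2m)}$. By \eqref{ode}, the function $Z=e^{-Ct}\|v^\mu\|_m^2$ satisfies $Z'\le-cZ^{1+1/(2m)}$, whence $Z\le Ct^{-2m}$ uniformly in $\mu$. Interpolating again, $v\in C((0,T];H^m)$ for every $m$. As $t\to0$, $v(t)\to v_0$ weakly in $H^k$ and $\limsup\|v(t)\|_k\le\|v_0\|_k$, so the convergence is strong. The continuity of $N$ now gives the stated regularity of $v_t$.

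Finally, any two solutions on $[0,T]$ lie in a common set $\cB$. Uniqueness follows from \eqref{diff} and Gronwall's inequality.\fin

To see that the endpoint correction is necessary, suppose that $v\in C^1([0,T];H^k)$. For $t>0$, \eqref{energy} gives $c\|v\|^2_{k+1/2}\le C\|v\|_k^2-\langle v_t,v\rangle_k$, and the right side is bounded. Letting $t\to0$ forces $v_0\in H^{k+1/2}$, which fails for general data in $H^k$. For data in $H^{k+1}$, Theorem \ref{lwp} does give $v\in C^1([0,T];H^k)$.

\section{Bound for the velocity: reflection through a point}

It remains to prove the estimate used in Theorem \ref{squirt}. It concerns a fixed time and needs no ordering of the densities. We write $[\,\cdot\,]_\gamma$ for the H\"older seminorm and $\osc=\sup-\inf$.

\begin{lemma}\label{vel}
Let $0<\gamma<1$, and suppose that $A=[\grad f]_\gamma+[\grad g]_\gamma$ and $M=\osc f+\osc g$ are finite. Then, with an absolute constant $C$,
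\begin{equation}\label{bound}
\|u\|_{L^\infty}\le C(|\sigma_1|+|\sigma_2|)\Big(\frac1\gamma+\frac1\gamma\ln(1+A)+\ln(1+M)\Big).
\end{equation}
\end{lemma}

Since $M\le2\|f-C_\infty\|_{L^\infty}+2\|g\|_{L^\infty}$, this contains Lemma 4.1 of \cite{CG}, including its dependence on $\gamma$.

\medskip
Proof: Each of the four sets in the definition of $\theta$ is a subgraph $E=\{y_3<\varphi(y)\}$ with $[\grad\varphi]_\gamma\le A$ and $\osc\varphi\le M$. These conditions are invariant under translations, so we may place the evaluation point at the origin. Discarding a null set of points, we assume $b=|\varphi(0)|>0$. By \eqref{volume} it suffices to bound
$$
I=\int_SK\chi_E\,dY
$$
uniformly over spherical shells $S=\{r_1<|Y|<r_2\}$, $0<r_1<r_2<\infty$.

Taylor's formula with a step of length one gives $|\grad\varphi|\le A+M$. Hence the graph does not meet the ball $|Y|<d$, where $d=b/(1+A+M)$. Spheres inside this ball contribute zero to $I$, so we may assume $|Y|\ge d$ on $S$. As $K$ is even and $\int_SK\,dY=0$,
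$$
I=\frac12\int_SK(Y)\,\big[\chi_E(Y)+\chi_E(-Y)-1\big]\,dY .
$$
The bracket has modulus at most one, and it vanishes unless $y_3$ lies between $\varphi(y)$ and $-\varphi(-y)$. This segment has length
$$
\ell(y)=|\varphi(y)+\varphi(-y)|\le2b+2\min\big(A|y|^{1+\gamma},M\big),
$$
because the linear terms in the Taylor expansions at $0$ cancel.

Put $r=|y|+d$. On $S$ we have $3|Y|\ge r+|y_3|$, so $|K(Y)|\le C(r+|y_3|)^{-3}$. The integral of $(r+|y_3|)^{-3}$ over a segment of length $\ell$ is at most $r^{-2}\min(1,\ell/r)$. Integrating in $y$ in polar coordinates, we obtain
$$
|I|\le C\int_d^\infty\min\Big(1,\frac br\Big)\frac{dr}r+C\int_0^\infty\min\Big(Ar^\gamma,1,\frac Mr\Big)\frac{dr}r .
$$
The first integral equals $1+\ln(1+A+M)$. In the second we use the three entries of the minimum in turn, changing at $r=(1+A)^{-1/\gamma}$ and at $r=1+M$. This bounds it by
$$
\frac1\gamma+\Big(\frac1\gamma\ln(1+A)+\ln(1+M)\Big)+1 .
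$$
Since $\ln(1+A+M)\le\ln(1+A)+\ln(1+M)$, the estimate \eqref{bound} follows.\fin

\end{document}
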